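\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\R}{\mathbb R}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\dbar}{\overline\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ric}{Ric}

\title{CYT and SKT Metrics with a Compact Symmetry Group\\ of Arbitrary Cohomogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Hermitian metric is strong K\"ahler with torsion (SKT) if its Bismut connection has closed torsion, and Calabi--Yau with torsion (CYT) if the Ricci form of this connection vanishes. Fino and Grantcharov proved that invariant metrics with both properties on compact semi-simple Lie groups are Bismut flat. We extend their theorem to a compact semi-simple group acting by holomorphic isometries, with any cohomogeneity $k$, on a compact SKT and CYT manifold. All orbits carry the same bi-invariant metric, and the manifold is a homogeneous bundle over a flag manifold. Modulo flat directions, the structure group has rank at most $k/2$ and the fibre has dimension at most $k(k+1)$. The metric is Bismut flat if $k\le1$, and for every $k\ge2$ a non-flat example attains the rank bound. A version for all compact groups reduces the cohomogeneity one case, in every dimension, to surfaces and threefolds.
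\end{abstract}

\section{Introduction}

Let $(M,I,g)$ be a Hermitian manifold with fundamental form $F=g(I\cdot,\cdot)$. Exactly one connection preserves $I$ and $g$ and has a $3$-form as its torsion. This is the Bismut connection $\nabla^{\rm B}$, and the $3$-form is $H=\dd F(I\cdot,I\cdot,I\cdot)$. The metric is called \emph{SKT}, or pluriclosed, when $\dd H=0$, and \emph{CYT} when the Ricci form $\rho^{\rm B}$ of $\nabla^{\rm B}$ vanishes. Metrics with both properties are also known as Bismut Hermitian Einstein. They generalize Ricci-flat K\"ahler metrics and are stationary for the pluriclosed flow \cite{GJS,GS}.

The first non-K\"ahler examples are bi-invariant metrics on compact Lie groups with a compatible Samelson complex structure \cite{Samelson}, for which $\nabla^{\rm B}$ is flat. Fino and Grantcharov \cite{FG} showed that a compact semi-simple group has no other SKT and CYT metric which is invariant under left translations and under the right action of the maximal torus; a second proof is in \cite{LM}. Using the convergence theorem of \cite{GJS} for the pluriclosed flow, Barbaro \cite{Barbaro} removed the invariance assumption and treated invariant metrics on C-spaces, and Lauret \cite{Lauret} treated more general compact homogeneous complex manifolds. Barbaro and Pediconi \cite{BP} then proved that if a compact complex manifold has one Bismut flat metric, all its SKT and CYT metrics are Bismut flat.

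All these results concern locally homogeneous complex manifolds. Outside this class there are non-flat examples, found in complex dimension three by Apostolov, Lahdili and Lee \cite{ALL}. Podest\`a and Raffero \cite{PR2} showed that a compact non-K\"ahler, non-flat threefold of cohomogeneity one has symmetry algebra $\R^3\oplus\mf{su}(2)$ or $\R^2\oplus\mf{su}(2)$, and classified the first case. This raises the question of what replaces the theorem of \cite{FG} when the group is not transitive.

In this paper we answer the question in every dimension and cohomogeneity. Let a compact semi-simple group $S$ act almost effectively by holomorphic isometries on a compact SKT and CYT manifold $M$, with cohomogeneity $k$. We first show that the action is locally free, that all orbits carry the same bi-invariant metric, and that the Bismut curvature vanishes on any vector tangent to an orbit (Theorem~\ref{orbits}). So $g$ is Bismut flat for $k\le1$; the case $k=0$ contains the theorem of \cite{FG}. Our main result, Theorem~\ref{main}, says that $M$ is obtained by an explicit construction as a bundle $S\times_L\Sigma$ over a flag manifold $S/L$, and that
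\[
\rank(\mf l/\mf z)\le k/2 ,
\]
where $\mf z$ is a central subalgebra of $\mf l$ which generates a flat local factor of $\Sigma$. Thus the non-flat part of $\Sigma$ has dimension at most $k(k+1)$, however large $M$ is. For every $k\ge2$ we give a non-flat example with rank $\lfloor k/2\rfloor$. For an arbitrary compact connected group the same holds with the optimal bound $\rank(\mf l/\mf z)\le k$. As a consequence, every example of cohomogeneity one comes from a surface or a threefold (Corollary~\ref{low}).

The proofs do not use the pluriclosed flow, and the two theorems hold for all compact steady pluriclosed solitons. The rank bound comes from a fixed point theorem for holomorphic Killing fields. It combines a Bochner argument in the spirit of \cite{AI,IP} with Witten's deformation \cite{Witten}. The fibration is modelled on the normalizer fibration of Tits \cite{Tits}. We always assume that the action is isometric, so our results complement those of \cite{Barbaro,BP} on non-invariant metrics and do not contain them.

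\section{Preliminaries on steady solitons}

All manifolds are connected. Let $(M,I,g)$ be SKT and let $(e_i)$ be a local orthonormal frame. Define $H_X$ by $g(H_XY,Z)=H(X,Y,Z)$ and put $\nabla^\pm_X=\nabla^{\rm LC}_X\pm\frac12H_X$, so that $\nabla^+=\nabla^{\rm B}$. We have $H^{3,0}=0$. Conversely, if an almost Hermitian structure is parallel for a connection with skew torsion $H$ and $H^{3,0}=0$, then it is integrable and that connection is its Bismut connection. We will often use
\begin{equation}\label{lie}
[X,Y]=\nabla^+_XY-\nabla^-_YX,\qquad \mc L_X=\nabla^+_X-\nabla^-X,
\end{equation}
where the endomorphism $\nabla^-X$ acts on tensors as a derivation. Our conventions are $R^\pm(X,Y,Z,V)=g(R^\pm(X,Y)Z,V)$ and
\[
\Ric^+(X,Y)=\sum_iR^+(e_i,X,Y,e_i),\qquad \rho^{\rm B}(X,Y)=\frac12\sum_iR^+(X,Y,e_i,Ie_i).
\]
Let $\mf S$ denote the cyclic sum over $X,Y,Z$. Writing $\nabla^\pm$ in terms of $\nabla^{\rm LC}$ and using $\dd H=0$ gives the standard identities (see \cite{Bismut,IP})
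\begin{gather}
R^+(X,Y,Z,V)=R^-(Z,V,X,Y),\label{pair}\\
\mf S\,R^+(V,X,Y,Z)=(\nabla^+_VH)(X,Y,Z),\label{bianchi}\\
(\nabla^+_VH)(X,Y,Z)-\mf S\,(\nabla^+_XH)(V,Y,Z)=-2\,\mf S\,g(H_XY,H_VZ).\label{closed}
\end{gather}

A vector field $X$ is $\nabla^\pm$-parallel if and only if it is Killing and $\dd X^\flat=\pm\iota_XH$. In that case it preserves $H$. We denote by $\mf t_+$ the space of real holomorphic $\nabla^+$-parallel vector fields.

\begin{Lemma}\label{parallel}
Let $M$ be a compact SKT manifold.
\begin{enumerate}
\item[$(i)$] If $\nabla^-X=0$, then $\mc L_X=\nabla^+_X$, the field $X$ is holomorphic, and $R^+(X,\cdot)=0$.
\item[$(ii)$] A $\nabla^+$-parallel field $b$ lies in $\mf t_+$ if and only if $H_b$ commutes with $I$. The space $\mf t_+$ is $I$-invariant and central in the algebra of holomorphic Killing fields, and $H_bb'=0$ for $b,b'\in\mf t_+$.
\end{enumerate}
\end{Lemma}

\begin{proof}
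Part (i) is local and follows from \eqref{lie} and \eqref{pair}. If $\nabla^+b=0$, then $\nabla^-b=H_b$, so \eqref{lie} gives the first claim of (ii). The space $\mf t_+$ is $I$-invariant and is an ideal of the compact Lie algebra of holomorphic Killing fields. Being both complex and compact it is abelian, hence central. Finally $H_bb'=-[b,b']=0$.
\end{proof}

By a \emph{steady soliton} we mean a compact SKT manifold with a function $f$ such that
\begin{equation}\label{soliton}
\Ric^+(X,Y)+(\nabla^+_X\dd f)(Y)=0 .
\end{equation}
Equivalently, $(\Ric+\operatorname{Hess}f)(X,X)=\frac14|H_X|^2$ and $\delta H+\iota_{\nabla f}H=0$. Every compact SKT and CYT manifold is a steady soliton \cite[Proposition~2.6]{GJS}. The Laplacian of $f$ is determined by $g$ and $H$, so every isometry preserving $H$ preserves $f$. Integrals and adjoints are taken with respect to ${\rm e}^{-f}{\rm vol}_g$. We put $\dv_fX=\dv X-Xf$ and $\Delta=(\nabla^+)^*\nabla^+$.

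We need two known facts. First, the contracted Bianchi identity shows that $\dv_f\nabla f+\frac16|H|^2$ is constant. Together with the equation for $\Ric$ and the equation $(\dd\delta+\delta\dd)H=-\dd\iota_{\nabla f}H$, this gives an elliptic system for $(f,g,H)$ in harmonic coordinates. So $g$ and $H$ are real analytic \cite{Morrey}, and a local $\nabla^+$-parallel field extends to the universal cover $\widetilde M$ \cite[Theorem~II.10.8]{KN}.

Second, since $\Ric+\operatorname{Hess}f\ge0$, the splitting theorem \cite[Section~6]{WW} gives an isometry $\widetilde M=\R^m\times N$, with $N$ compact and $f$ constant along $\R^m$. By \eqref{soliton}, the translations $X$ have $H_X=0$. So they are $\nabla^\pm$-parallel and preserve every $\nabla^+$-parallel tensor. Hence
\[
M'=T^m\times N
\]
is a steady soliton to which all $\nabla^+$-parallel fields of $\widetilde M$ descend. We call a soliton of this form \emph{split}. A Killing field of $M$ lifts to a bounded Killing field of $\widetilde M$. The lift is the sum of a translation and a Killing field of $N$, so it also descends to $M'$.

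\begin{Lemma}\label{bochner}
For all vector fields $X,Y$ and functions $\psi$ on a steady soliton,
\[
\int\tr(\nabla^+X\circ\nabla^-Y)=\int\dv_fX\,\dv_fY,\qquad \Delta\dd\psi=\dd\Delta\psi .
\]
\end{Lemma}

\begin{proof}
Choose the frame with $\nabla^+e_i=0$ at a given point. There $[e_i,Y]=\nabla^-_{e_i}Y$, so
\[
\dv(\nabla^+_YX)=Y(\dv X)+\tr(\nabla^+X\circ\nabla^-Y)+\Ric^+(Y,X).
\]
By \eqref{soliton} this reads $\dv_f(\nabla^+_YX)=Y(\dv_fX)+\tr(\nabla^+X\circ\nabla^-Y)$, and integration gives the first formula. For $Y=\nabla\psi$ the endomorphism $\nabla^-Y$ is the transpose of $\nabla^+Y$. The formula then becomes $\int g(X,\Delta\nabla\psi)=\int g(X,\nabla\Delta\psi)$ for all $X$.
\end{proof}

For $\nabla^+$-parallel skew endomorphisms $A,A'$ of $TM$ we put
\[
h_A=\frac12\sum_iH_{e_i}Ae_i,\qquad U_A=h_A+A\nabla f,\qquad \Theta(A,A')=\sum_{i,j}g(H_{Ae_i}A'e_j,H_{e_i}e_j).
\]
Note that $\tr(AH_X)=-2g(h_A,X)$. We write $U=U_I$. Up to a constant, $IU$ is the usual soliton field, formed from the Lee form and $\dd f$ \cite{ABLS,GJS}.

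\begin{Lemma}\label{UA}
On a steady soliton the following hold.
\begin{enumerate}
\item[$(i)$] $\dv_f(A\nabla\psi)=U_A\psi$ for every function $\psi$.
\item[$(ii)$] $g(\nabla^+_XU_A,Y)=\frac12\sum_iR^+(X,Y,e_i,Ae_i)$. In particular, $U_A$ is Killing.
\item[$(iii)$] $\int\Theta(A,A')=\int\big(g(U_A,h_{A'})+g(U_{A'},h_A)\big)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The skew part of $\nabla^+\nabla\psi$ is $-\frac12H_{\nabla\psi}$, which gives (i). Since $A$ commutes with the curvature, \eqref{bianchi} gives
\[
g(\nabla^+_Xh_A,Y)=\frac12\sum_i(\nabla_X^+H)(Y,e_i,Ae_i)=\frac12\sum_iR^+(X,Y,e_i,Ae_i)-\Ric^+(X,AY).
\]
By \eqref{soliton}, $g(A\nabla^+_X\nabla f,Y)=\Ric^+(X,AY)$, and (ii) follows. Summing \eqref{closed} over $(V,X,Y,Z)=(e_i,Ae_i,e_j,A'e_j)$ we get
\[
-4\dv(Ah_{A'}+A'h_A)=4\Theta(A,A')-8g(h_A,h_{A'}).
\]
As $\int\dv X=\int Xf$, this integrates to (iii).
\end{proof}

\section{Orbits of semi-simple groups}

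The next statement is a geometric form of a principle from conformal field theory, that a conserved current splits into left-moving and right-moving parts.

\begin{Proposition}\label{chiral}
Let $X$ be a Killing field on a steady soliton such that $\iota_XH$ is exact. Then $X=X_++X_-$ with $\nabla^+X_+=0$ and $\nabla^-X_-=0$.
\end{Proposition}

\begin{proof}
The field $X$ preserves $H$, so $\dv_fX=0$. Write $\iota_XH=\dd\xi^\flat$. After adding a gradient to $\xi$ we may assume $\dv_f\xi=0$. For $X_\pm=\frac12(X\pm\xi)$ we have
\[
g(\nabla^+_YX_+,Z)+g(\nabla^-_ZX_-,Y)=\tfrac12\big(\mc L_Xg+\dd\xi^\flat-\iota_XH\big)(Y,Z)=0.
\]
So $\nabla^-X_-$ is minus the transpose of $\nabla^+X_+$, and Lemma~\ref{bochner} gives $\int|\nabla^+X_+|^2=0$.
\end{proof}

When a Lie group acts, we identify an element $a$ of its Lie algebra with the vector field generated by $\exp(-ta)$, so that the two brackets agree.

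\begin{Theorem}\label{orbits}
Let a compact connected semi-simple Lie group $S$ act almost effectively by holomorphic isometries on a steady soliton. Then every $a\in\mf s$ is $\nabla^-$-parallel, and $R^+(a,\cdot)=0$. The action is locally free, the orbits are totally geodesic, and $Q(a,a')=g(a,a')$ is a constant invariant scalar product on $\mf s$. If the cohomogeneity is at most one, then $g$ is Bismut flat.
\end{Theorem}

\begin{proof}
For $a,a'\in\mf s$ we have $\iota_{[a,a']}H=\dd\,\iota_a\iota_{a'}H$. Since $\mf s=[\mf s,\mf s]$, Proposition~\ref{chiral} applies to every $a\in\mf s$ and gives $a=a_++a_-$. By Lemma~\ref{parallel}, $a_-$ is holomorphic. So $a_+$ lies in $\mf t_+$ and is central. Therefore $[a,a']=[a,a'_-]$, and this field is $\nabla^-$-parallel because $a$ preserves $\nabla^-$. Thus all of $\mf s$ is $\nabla^-$-parallel.

It follows that $g(a,a')$ is constant, so the action is locally free. By \eqref{lie},
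\begin{equation}\label{cartan}
[a,a']=H_aa'=2\nabla^{\rm LC}_aa'.
\end{equation}
Hence $Q$ is invariant and the orbits are totally geodesic. By Lemma~\ref{parallel}(i) the $2$-form $R^+$ is annihilated by the tangent spaces of the orbits. It vanishes if these have codimension at most one.
\end{proof}

\section{A fixed point theorem for holomorphic Killing fields}

On a compact group with a Samelson structure, $\mf t_+$ is tangent to the fibres of the Tits fibration, and every torus has a fixed point on the base. In this section we prove the analogue for all split solitons. We begin with a Bochner formula for $\Box=\dbar\,\dbar^*+\dbar^*\dbar$.

\begin{Lemma}\label{hodge}
On a steady soliton $U$ is holomorphic, and $2\Box=\Delta+\ii\mc L_U$ on $(0,q)$-forms.
\end{Lemma}

\begin{proof}
We apply Bismut's Lichnerowicz formula (\cite{Bismut}, \cite[Theorem~1.4.7]{MM}) to the trivial line bundle with metric ${\rm e}^{-f}$. When $\partial\dbar F=0$, it expresses $2\Box$ as the sum of three terms: the Laplacian of a connection which differs from $\nabla^+$ by a scalar $1$-form, a function, and Clifford multiplication by a $(1,1)$-form. The last term is a function plus a derivation of $\Lambda^{0,*}$. So $\mc P=2\Box-\Delta$ is a function plus a derivation of the algebra of $(0,*)$-forms. Since $\mc P1=0$, it is a derivation.

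For a function $\psi$, Lemma~\ref{UA}(i) gives $2\Box\psi=-\dv_f(\nabla\psi-\ii I\nabla\psi)=\Delta\psi+\ii U\psi$. As $\nabla^+$ preserves types, Lemma~\ref{bochner} gives $\Delta\dbar\psi=\dbar\Delta\psi$. Hence
\[
\mc P\psi=\ii U\psi,\qquad \mc P\dbar\psi=\ii\dbar(U\psi).
\]
Taking for $\psi$ a local holomorphic function shows that $U$ is holomorphic. The derivations $\mc P$ and $\ii\mc L_U$ then agree on local generators.
\end{proof}

\begin{Lemma}\label{forms}
Let $\beta\ne0$ be a $\nabla^+$-parallel $(0,q)$-form, $q>0$, on a split soliton. Suppose that $\mc L_U\beta=0$ and $\iota_b\beta=0$ for all $b\in\mf t_+$. Then there is a non-zero $I$-invariant $\nabla^+$-parallel subbundle $W\subset TM$, orthogonal to $\mf t_+$, such that $H_w=0$ for all $w\in W$.
\end{Lemma}

\begin{proof}
Define $P$ by $g(PX,Y)=\operatorname{Re}\langle\iota_X\beta,\iota_Y\beta\rangle$. It is symmetric, non-negative and parallel, commutes with $I$, and kills $\mf t_+$. Let $W$ be its image and let $A=IP$. We have to show that $H_w=0$ for $w\in W$.

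Let $C$ be a skew endomorphism commuting with $I$. Diagonalizing $C$, one sees that $\tr(AC)$ is a constant multiple of $\langle C\cdot\beta,\beta\rangle$. So $\tr(AC)=0$ if $C\cdot\beta=0$. For $C=R^+(X,Y)$ this shows, by Lemma~\ref{UA}(ii), that $U_A$ is $\nabla^+$-parallel. By \eqref{lie} we can also take $C=\nabla^-U=\nabla^+U+H_U$, and we get $\dv(AU)=2g(h_A,U)$. The parallel fields $IU_A$ and $AU_A$ annihilate $f$, so $g(U_A,h_I)=g(U_A,U)$ and $g(U_A,h_A)=|U_A|^2$. Lemma~\ref{UA}(iii) now gives
\[
\int\Theta(A,I)=\int\big(2g(h_A,U)+g(A\nabla f,U)\big)=\int\dv_f(AU)=0,\qquad \int\Theta(A,A)\ge0 .
\]
In a unitary basis of $T^{1,0}M$ in which $P$ has eigenvalues $p_i\ge0$, we have
\[
\Theta(A,I)=2\sum_{i,j,l}p_l\,|H_{ij\bar l}|^2,\qquad \Theta(A,A)=2\sum_{i,j,l}(p_ip_l+p_jp_l-p_ip_j)\,|H_{ij\bar l}|^2 .
\]
The first integral shows that $H_{ij\bar l}=0$ if $p_l>0$. The second then shows that $H_{ij\bar l}=0$ if $p_ip_j>0$. In other words,
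\begin{equation}\label{HW}
[H_w,I]=0,\qquad H_vw=0\qquad\text{for all } v,w\in W.
\end{equation}
In particular $W$ is integrable. In the rest of the proof $v,w$ are sections of $W$ and $X,Y$ are sections of $W^\perp$. It remains to show that the $W$-component $(H_XY)^W$ vanishes.

Since $W$ is parallel, \eqref{bianchi} and \eqref{HW} give
\begin{equation}\label{RW}
R^+(\cdot,X,v,w)=0,\qquad (\nabla^+_vH)(w,X,Y)=R^+(v,w,X,Y).
\end{equation}
The last expression is skew in $v,w$, so \eqref{closed} becomes
\begin{equation}\label{dHW}
(\nabla^+_vH)(w,X,Y)=-H(w,H_vX,Y)-H(w,X,H_vY).
\end{equation}
Along the leaves of $W$ the connection $\nabla^-$ preserves $W^\perp$, and it is flat there by \eqref{pair} and \eqref{RW}. So $W^\perp$ is locally spanned by fields $X$ with $\nabla^-_vX=0$ for all $v$, which we call basic.

Let $\mc S$ be the sheaf of sections $s$ of $W$ such that $\nabla^+_vs=0$ for all $v$. By \eqref{dHW}, $(H_XY)^W\in\mc S$ for basic $X,Y$. If $X$ is basic, then $[X,v]=\nabla^+_Xv$ lies in $W$, so \eqref{RW} shows that $\nabla^+_X$ preserves $\mc S$. Near a point where the values of $\mc S$ span a space of maximal dimension, they therefore span a $\nabla^+$-parallel subbundle. This subbundle is flat, by \eqref{RW} and because $R^+(v,w)s=0$.

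So if $\mc S\ne0$, then $W$ has a non-zero local parallel section. It extends to $\widetilde M$ and descends to $M$, since $M$ is split. By \eqref{HW} and Lemma~\ref{parallel}(ii) it lies in $\mf t_+$, contradicting $W\perp\mf t_+$. Hence $\mc S=0$ and $(H_XY)^W=0$.
\end{proof}

\begin{Theorem}\label{fixed}
Let $\mf t$ be an abelian algebra of holomorphic Killing fields on a split soliton $M=T^m\times N$. Then there is a point $x\in M$ with $\mf t(x)\subset\mf t_+(x)$.
\end{Theorem}

\begin{proof}
We use induction on $\dim M$. Suppose first that there is a subbundle $W$ as in Lemma~\ref{forms}. It is tangent to $N$ and parallel for $\nabla^{\rm LC}$. By de Rham's theorem, $M$ is the Hermitian product of a split soliton $M_1$ and a simply connected K\"ahler soliton $N_2$ with $TN_2=W$. The factor $N_2$ is Ricci flat \cite[Proposition~4.35]{GS}, so it has no non-zero Killing field. Thus $\mf t$ acts on $M_1$ only, and the induction hypothesis applies.

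Suppose now that there is no such $W$. The field $U$ is invariant under all holomorphic isometries. So $\mf t$, $\mf t_+$ and $U$ generate a group whose closure is a torus $\mathbb T$. Let $\mc B$ be the space of $\mathbb T$-invariant $(0,*)$-forms $\beta$ with $\iota_b\beta=0$ for all $b\in\mf t_+$.

The operator $D=\dbar+\dbar^*$ preserves $\mc B$. Indeed, $\dbar\iota_b+\iota_b\dbar=\frac12(\mc L_b+\ii\mc L_{Ib})$ vanishes on invariant forms. Also $\dd b^\flat=\iota_bH$ has type $(1,1)$, so $(b^\flat)^{0,1}$ is $\dbar$-closed; taking adjoints, $\dbar^*$ anticommutes with $\iota_b$. By Lemma~\ref{hodge} the kernel of $D$ on $\mc B$ consists of parallel forms, and by Lemma~\ref{forms} it consists of the constants.

For a real vector $X$ let $\gamma(X)=\varepsilon-\varepsilon^*$, where $\varepsilon$ is the exterior product with $(X^\flat)^{0,1}$. Then $\gamma(X)\gamma(Y)+\gamma(Y)\gamma(X)=-g(X,Y)$, and $D=\sum\gamma(e_i)\nabla^+_{e_i}$ up to terms of order zero. Fix $a\in\mf t$, let $a_\perp$ be its pointwise component orthogonal to $\mf t_+$, and put
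\[
D_s=D+\ii s\,\gamma(a_\perp),\qquad s\in\R .
\]
These operators are elliptic and symmetric, and they preserve $\mc B$. So they commute with the orthogonal projection onto $\mc B$, which is the average over $\mathbb T$ followed by a bundle projection. Hence $D_s\colon\mc B^{\rm even}\to\mc B^{\rm odd}$ is a continuous family of Fredholm operators between Sobolev completions. Its index is that of $D$, which is $1$.

Up to terms of order zero, $D\gamma(a_\perp)+\gamma(a_\perp)D=-\nabla^+_{a_\perp}$. The field $a_\perp$ is a combination, with functions as coefficients, of fields of $\mathbb T$. So $\nabla^+_{a_\perp}$ acts on $\mc B$ as an operator of order zero, by \eqref{lie}. It follows that, for some constant $C$,
\[
\|D_s\beta\|^2\ge\big(\tfrac12s^2\min|a_\perp|^2-C|s|\big)\|\beta\|^2,\qquad\beta\in\mc B .
\]
If $a_\perp$ had no zero, the index would vanish for large $s$. So $a_\perp$ has a zero, that is, $a\in\mf i+\mf t_+$ for some isotropy algebra $\mf i$ of $\mathbb T$. There are finitely many such algebras, and $\mf t$ is not a finite union of proper subspaces. Hence $\mf t\subset\mf i+\mf t_+$ for one of them.
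\end{proof}

\section{Invariant SKT metrics on homogeneous bundles}

Let $S$ be a compact connected semi-simple Lie group and $Q$ an invariant scalar product on $\mf s$. Let $S/L$ be a flag manifold with an invariant complex structure $I$; we allow $L=S$. In the orthogonal decomposition $\mf s=\mf l\oplus\mf m$, the space $\mf m^{1,0}$ is a $Q$-isotropic subalgebra. For an orthonormal basis $(u_j)$ of $\mf m$, the Koszul vector
\[
\zeta=\frac12\sum_j[u_j,Iu_j]
\]
is $L$-invariant, so it lies in the centre of $\mf l$.

Let $\Sigma$ be a compact SKT manifold with an action of $L$ such that the fields of $\mf l$ are $\nabla^-$-parallel and $g(a,a')=Q(a,a')$ for $a,a'\in\mf l$. Put $M=S\times_L\Sigma$. Along the fibre $\Sigma$ we have $TM=\mf m\oplus T\Sigma$. The orthogonal sum of the two Hermitian structures extends to an $S$-invariant almost Hermitian structure on $M$. We say that $M$ is \emph{induced} from $\Sigma$.

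\begin{Proposition}\label{induced}
The induced structure is integrable and SKT, the fields of $\mf s$ are $\nabla^-$-parallel, and $\Sigma$ is totally geodesic. Moreover, $M$ is a steady soliton if and only if $\Sigma$ is, and $M$ is CYT if and only if $\rho^{\rm B}_\Sigma=-\dd\zeta^\flat$ on $\Sigma$.
\end{Proposition}

\begin{proof}
For $a,a'\in\mf s$ we have $g(a,a')=Q(a,a')$ on $\Sigma$, hence on $M$. Let $\mc H$ be the orthogonal complement of the orbits; along $\Sigma$ it lies in $T\Sigma$. The form $\iota_{a'}\dd a^\flat=[a',a]^\flat$ is skew in $a,a'$. So there is a unique invariant $3$-form $H$ with $\iota_aH=-\dd a^\flat$ for all $a\in\mf s$ which agrees with $H_\Sigma$ on $\mc H|_\Sigma$. It pulls back to $H_\Sigma$ on $\Sigma$, and $\iota_a\dd H=\mc L_aH-\dd\iota_aH=0$. Therefore $\dd H=0$.

Define $\nabla^\pm$ by this form. Then $\nabla^-a=0$, so $\nabla^+_aI=\mc L_aI=0$. For $u\in\mf m$ the form $u^\flat$ pulls back to zero on $\Sigma$, so
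\begin{equation}\label{Hm}
H(\mf m,T\Sigma,T\Sigma)=0 .
\end{equation}
Let $\vartheta\colon T\Sigma\to\mf l$ be the orthogonal projection. From \eqref{Hm} and $H_aa'=[a,a']$ we get
\begin{equation}\label{conn}
\nabla^+_Zu=H_Zu=[\vartheta(Z),u],\qquad Z\in T\Sigma,\quad u\in\mf m .
\end{equation}
So $\nabla^\pm$ preserve $\mf m\oplus T\Sigma$ along $\Sigma$, and $\Sigma$ is totally geodesic. There $\nabla^+$ is the sum of $\dd+\operatorname{ad}\vartheta$ and the Bismut connection of $\Sigma$. It follows that $\nabla^+I=0$. By \eqref{Hm}, and since $\mf m^{1,0}$ is an isotropic subalgebra, $H^{3,0}=0$. Hence $M$ is SKT with torsion $H$.

As $R^+(a,\cdot)=0$ for $a\in\mf s$, the curvature is determined by its pull-back to $\Sigma$. By \eqref{conn} this is $\operatorname{ad}\Omega\oplus R^+_\Sigma$, where $\Omega=\dd\vartheta+\frac12[\vartheta,\vartheta]$. So $\rho^{\rm B}$ pulls back to $Q(\Omega,\zeta)+\rho^{\rm B}_\Sigma=\dd\zeta^\flat+\rho^{\rm B}_\Sigma$.

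Finally, soliton potentials are invariant, and $S$-invariant functions $f$ on $M$ correspond to $L$-invariant functions on $\Sigma$. For such $f$ we have $\nabla^+_a\dd f=\mc L_a\dd f=0$, and $\nabla f$ is tangent to $\Sigma$. So along $\Sigma$ the tensor in \eqref{soliton} vanishes if one argument is in $\mf m$, and it restricts to the corresponding tensor of $\Sigma$.
\end{proof}

\begin{Example}\label{example}
Let $k\ge2$ and take
\[
S={\rm SO}(k+2),\qquad L={\rm SO}(k)\times{\rm SO}(2),\qquad \Sigma={\rm SO}(k+1)\times{\rm SO}(2),
\]
all with the bi-invariant metric $-\frac12\tr(aa')$, where $S/L$ is the complex quadric. If $\dim\Sigma$ is odd, multiply $S$ by ${\rm SU}(2)$, and multiply $L$ and $\Sigma$ by its maximal torus. Give $\Sigma$ a compatible Samelson structure. It is Bismut flat, and $L$ acts by left translations, whose generators are $\nabla^-$-parallel.

The algebra $\mf{so}(k)$ acts on $\mf m$ with zero complex trace, so it is orthogonal to $\zeta$. Thus $\zeta$ is central in the Lie algebra of $\Sigma$ and $\dd\zeta^\flat=0$. By Proposition~\ref{induced} the manifold
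\[
M_k=S\times_L\Sigma=S\times_{{\rm SO}(k)}{\rm SO}(k+1)
\]
is SKT and CYT, and $S$ acts on it with cohomogeneity $k$.

At the identity of $\Sigma$, the space $\mc H$ is the complement $\R^k$ of $\mf{so}(k)$ in $\mf{so}(k+1)$, and $H_\Sigma$ is the Cartan form up to sign. For $X,Y\in\mc H$ and $a\in\mf s$ we have $Q(\Omega(X,Y),a)=-H(a,X,Y)$. So the vectors $\Omega(X,Y)$ span $[\R^k,\R^k]=\mf{so}(k)$, and $M_k$ is not Bismut flat.
\end{Example}

\begin{Remark}
The group $S\times{\rm SO}(k+1)$ acts transitively on $M_k$ and preserves $g$ and $H$. So in Theorem~\ref{orbits} the action has to be holomorphic. Homogeneous Bismut Ricci flat metrics on spaces of this form, $(G_1\times G_2)/K$, were constructed in \cite{PR1,LW}, and the complex structure is analogous to that of the coset models in \cite{KS}.
\end{Remark}

\section{CYT and SKT metrics of arbitrary cohomogeneity}

We can now prove that every invariant solution is induced from a small one.

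\begin{Theorem}\label{main}
Let $M$ be a compact SKT and CYT manifold, or more generally a steady soliton. Let a compact connected Lie group $G$ act almost effectively on $M$ by holomorphic isometries, with cohomogeneity $k$. Let $S$ be the simply connected group with Lie algebra $\mf s=[\mf g,\mf g]$.

Then $M$ is $S$-equivariantly and holomorphically isometric to a manifold $S\times_L\Sigma$ induced from a steady soliton $\Sigma$. The centre of $\mf l$ contains a subspace $\mf z$, whose fields on $\Sigma$ are parallel for both $\nabla^+$ and $\nabla^-$, such that
\[
\rank(\mf l/\mf z)\le k,\qquad\text{and}\qquad\rank(\mf l/\mf z)\le k/2\quad\text{if $G$ is semi-simple}.
\]
If $G$ is semi-simple, the universal cover of $\Sigma$ is isometric to $\R^j\times\Sigma_0$, with $\Sigma_0$ compact and $\dim\Sigma_0\le k(k+1)$.
\end{Theorem}

\begin{proof}
We work on $\widetilde M$, and $\mf t_+$ denotes the algebra of the split soliton $M'$. It commutes with $\mf g$. By Theorem~\ref{orbits}, $T\widetilde M=\mc V\oplus\mc H$, where $\mc V$ is the bundle trivialized by $\mf s$ and $\mc H=\mc V^\perp$. Both are $\nabla^-$-parallel. Put $\mc E=\mc H+I\mc H$; its rank may vary.

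\emph{Step 1: fields of $\mf t_+$ tangent to the orbits.} Let $\mf t$ be a maximal abelian subalgebra of $\mf g$. By Theorem~\ref{fixed} there is a point $x\in\widetilde M$ such that each $a\in\mf t$ agrees at $x$ with a unique $\hat a\in\mf t_+$. The commuting Killing fields $a-\hat a$ vanish at $x$ and normalize $\mf g$. So they act linearly on the normal space $\nu=\mf g(x)^\perp$. Write
\[
\nu=\nu_0\oplus\nu_1\oplus\dots\oplus\nu_p,
\]
where the action on $\nu_0$ is trivial and $\nu_1,\dots,\nu_p$ are non-trivial invariant planes.

If $G$ is semi-simple, then $2p\le\dim\nu=k$. In general, the isotropy algebra satisfies $[\mf t,\mf g_x]\subset\mf g_x\cap\mf s=0$. So $\mf g_x\subset\mf t$, and $\hat a=0$ for $a\in\mf g_x$. The slice representation of $\mf g_x$ therefore preserves the norms of the components in $\nu_1,\dots,\nu_p$. Its cohomogeneity is $k$, so $p\le k$.

Let $\mf z$ be the space of those $a\in\mf t\cap\mf s$ for which $a-\hat a$ acts trivially on $\nu$. Then
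\begin{equation}\label{count}
\rank\mf s-\dim\mf z\le p .
\end{equation}
For $a\in\mf z$ we have $\hat a=a$ on $\exp_x\nu$. The $\mf g$-orbit of $x$ is closed, so this set meets every $\mf g$-orbit. Since $\hat a$ and $\mc V$ are $\mf g$-invariant, $\hat a$ is a section of $\mc V$. We regard it as an $S$-equivariant map $\tau_a\colon\widetilde M\to\mf s$, with $\tau_a(x)=a$.

The differential of $\tau_a$ is $\nabla^-\hat a=H_{\hat a}$. This skew endomorphism has image in $\mc V$, so it kills $\mc H$. It commutes with $I$, so it kills $\mc E$. Thus $\tau_a$ is constant along curves tangent to $\mc E$.

\emph{Step 2: the fibration.} As $M$ is compact, the complexification $S^{\rm c}$ acts holomorphically on $M$, and hence on $\widetilde M$. For $a\in\mf s$ and a section $X$ of $\mc H$, \eqref{lie} gives
\[
[Ia,X]=\nabla^-_{Ia}X-IH_Xa,\qquad [Ia,IX]=I[Ia,X].
\]
Here $H_Xa\in\mc H$ by \eqref{cartan}. So $Ia$ preserves the locally finitely generated module spanned by the fields $X$ and $IX$. Therefore $S^{\rm c}$ preserves $\mc E$.

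Let $\mc O_y$ be the set of points joined to $y$ by piecewise smooth curves tangent to $\mc E$. Let $\mf e_y=\{a\in\mf s^{\rm c}\mid a(y)\in\mc E_y\}$. It is a complex subspace, and $\mf s+\mf e_y=\mf s^{\rm c}$. Let $\mf p_y$ be the subalgebra generated by all $\mf e_{y'}$ with $y'\in\mc O_y$. For $a\in\mf e_{y'}$ the curve $\exp(ta)y'$ is tangent to $\mc E$, so $\exp(ta)$ preserves $\mc O_y$. These one-parameter groups generate the connected subgroup with Lie algebra $\mf p_y$, which therefore preserves $\mc O_y$.

The map $\pi\colon y\mapsto\mf p_y$ is $S^{\rm c}$-equivariant and constant on each $\mc O_y$. The map $S\times\mc H_y\to\widetilde M$, $(s,X)\mapsto s\exp_yX$, is onto and is a local diffeomorphism at $(e,0)$. Geodesics which start tangent to $\mc H$ remain so, and hence $\pi(s\exp_yX)=s\,\pi(y)$. Thus $\pi$ is a smooth map onto a single $S$-orbit in a Grassmannian of $\mf s^{\rm c}$. This is a compact $S^{\rm c}$-orbit, hence a flag manifold $S/L$, where $L$ is the stabilizer of $\mf p=\mf p_x$. The differential of $\pi$ kills $\mc E$ and is complex linear on $\mf s^{\rm c}(y)$, so $\pi$ is holomorphic.

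A holomorphic isometry of $\widetilde M$ which commutes with $S$ leaves $\pi$ unchanged. In particular $\pi$ descends to $M$, and $M=S\times_L\Sigma$, where $\Sigma$ is the fibre over $\mf p$. The fibres of $\pi$ in $M$ and $\widetilde M$ are connected, because $S/L$ is simply connected. The complex submanifold $\Sigma$ is SKT, with $T\Sigma=\mf l\oplus\mc H$ and normal bundle $\mf m$. The identity $\dd a^\flat=-\iota_aH$ restricts to $\Sigma$, so the fields of $\mf l$ are $\nabla^-$-parallel on $\Sigma$. Hence $M$ is induced from $\Sigma$, and $\Sigma$ is a steady soliton by Proposition~\ref{induced}.

\emph{Step 3: the rank.} The normalizer of $\mf p$ in $\mf s^{\rm c}$ is $\mf l+\mf p$, since $\mf s+\mf p=\mf s^{\rm c}$. Its quotient by $\mf p$ is a complex Lie algebra and also a quotient of the compact algebra $\mf l$, so it is abelian. Thus $[\mf l,\mf l]\subset\mf p$.

Let $a\in\mf z$ and let $y\in\widetilde M$ lie in the fibre over $\mf p$. The flow of $\hat a$ leaves $\pi$ unchanged, so $\tau_a(y)\in\mf l$. The orbit of $y$ under $[L,L]$ lies in $\mc O_y$, on which $\tau_a$ is constant. By equivariance, $\tau_a(y)$ is central in $\mf l$. So the differential of $\tau_a$ vanishes on $\mf l\oplus\mc H$, and $\tau_a=a$ on the whole fibre. This shows that $\mf z$ is central in $\mf l$ and that $a=\hat a$ is $\nabla^+$-parallel along $\Sigma$. The rank bounds follow from \eqref{count}.

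The fields of $\mf z$ are parallel for the Levi-Civita connection of $\Sigma$. So $j\ge\dim\mf z$ in the splitting $\widetilde\Sigma=\R^j\times\Sigma_0$. If $G$ is semi-simple, then $\dim\Sigma=k+\dim\mf l$. By the classification, a compact Lie algebra of rank $r$ has dimension at most $4r^2$. Hence $\dim\Sigma_0\le k+\dim(\mf l/\mf z)\le k+k^2$.
\end{proof}

\begin{Remark}\label{sharp}
Both rank bounds are optimal. Write the manifold $M_k$ of Example~\ref{example} in any way as $S\times_{L'}\Sigma'$, with $\mf z'$ as in the theorem. We may assume that $\Sigma'$ contains the identity of $\Sigma$. By \eqref{Hm}, $H(a,\mc H,\mc H)=0$ there for all $a\in\mf m'\oplus\mf z'$. So $\mf{so}(k)$ is orthogonal to $\mf m'\oplus\mf z'$ and embeds in $\mf l'/\mf z'$, which has rank at least $\lfloor k/2\rfloor$.

For $k=3$, the right action of the maximal torus of ${\rm SO}(4)$ gives an action of $S\times T^2$ on $M_3$ with cohomogeneity one. A product of $k$ copies of $M_3$ then attains the bound $k$ for general $G$.

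For $M_k$ we have $\dim\Sigma_0=k(k+1)/2$, so the dimension bound is optimal up to a factor $2$. We do not know its exact value.
\end{Remark}

\begin{Corollary}\label{low}
In Theorem~{\rm\ref{main}}, let $M$ be SKT and CYT, and write $\widetilde\Sigma=\R^j\times\Sigma_0$ with $\Sigma_0$ compact.
\begin{enumerate}
\item[$(i)$] If $k=0$, or if $G$ is semi-simple and $k\le1$, then $g$ is Bismut flat.
\item[$(ii)$] If $k=1$, or if $G$ is semi-simple and $k\le3$, then one of the following holds.
\begin{enumerate}
\item[$(a)$] $L$ is a maximal torus, $\dim\Sigma_0\le3$, and the product of $\Sigma_0$ with a flat torus is a steady soliton of complex dimension two.
\item[$(b)$] $[\mf l,\mf l]=\mf{su}(2)$, and the product of $\Sigma_0$ with a flat torus, possibly a point, is an SKT and CYT threefold on which ${\rm SU}(2)$ acts locally freely by holomorphic isometries.
\end{enumerate}
\end{enumerate}
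\end{Corollary}

\begin{proof}
The group $S$ acts locally freely on the factor $N$ of $\widetilde M=\R^m\times N$. Let $e=\dim N-\dim S$. If $G$ is semi-simple, then $e\le k$. In general, let $G_N$ be the closure of the group of isometries of $N$ generated by $\mf g$. It has cohomogeneity at most $k$ and Lie algebra $\mf s\oplus\mf c$, with $\mf c$ abelian. Its isotropy algebras project injectively to $\mf c$.

If $N=G_N/K$ is homogeneous, then $e=\dim\mf c-\dim K$ is the rank of $\pi_1(N)$, so $e=0$. In this case $T\widetilde M$ is spanned by $\nabla^-$-parallel fields, so $R^+=0$. With Theorem~\ref{orbits} this proves (i).

If $G_N$ has cohomogeneity one, then $N/G_N$ is an interval, with isotropy groups $K\subset K_\pm$. The spheres $K_\pm/K$ have dimension at most one, since $\mf k_\pm$ are abelian. The projections of $\mf k_\pm$ span $\mf c$. Otherwise a non-trivial character of $G_N$ would be trivial on $K_\pm$, and would define a map $N\to S^1$ which is non-trivial on $\pi_1$. Hence $e=\dim\mf c-\dim K+1\le3$.

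So in (ii) we always have $e\le3$, and $\mf l/\mf z$ is $0$, $\R$ or $\mf{su}(2)$. The flat factor of $\widetilde\Sigma$ contains $\R^m\oplus\mf z$, so
\[
\dim\Sigma_0\le e+\dim(\mf l/\mf z).
\]
If $\mf l$ is abelian, this gives $\dim\Sigma_0\le4$. In the case of equality, a non-zero element of $\mf l$ orthogonal to $\mf z$ would be a nowhere vanishing field on $\Sigma_0$. But a compact simply connected $4$-manifold has positive Euler characteristic, so $\dim\Sigma_0\le3$. If $\mf l/\mf z=\mf{su}(2)$, then $\dim\Sigma_0\le6$ and $\zeta\in\mf z$. So $\dd\zeta^\flat=0$, and $\Sigma$ is CYT by Proposition~\ref{induced}.

It remains to define a complex structure on an even-dimensional product $T^i\times\Sigma_0$. On the split soliton $T^j\times\Sigma_0$ write $\mf t_+=\R^j\oplus\mf b$, with $\mf b$ tangent to $\Sigma_0$. Keep $I$ on the orthogonal complement of $\mf b$ in $T\Sigma_0$, and choose any constant orthogonal complex structure on $\R^i\oplus\mf b$. The result is $\nabla^+$-parallel, and $H^{3,0}=0$ by Lemma~\ref{parallel}(ii). So it is integrable with torsion $H$, and \eqref{soliton} still holds. The form $\rho^{\rm B}$ is unchanged, since the curvature kills $\R^i\oplus\mf b$. In case (b) the fields of $\mf{su}(2)$ are $\nabla^-$-parallel, hence holomorphic for the new structure.
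\end{proof}

The soliton surfaces in case (a) are classified in \cite{Streets,SU,ZZ}. Threefolds as in case (b) are the subject of \cite{PR2}, and we do not classify them here. The manifolds $M_2$ and $M_3$ show that both cases contain non-flat examples.

\end{document}
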